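# Powers of Hamilton cycles in tournaments: the error term at the critical degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Häggkvist proved that every large $n$-vertex tournament with all in- and out-degrees at least $n/4+\varepsilon n$ contains the $k$-th power of a Hamilton cycle. How small can the error term be? Draganić, Munhá Correia and Sudakov answered this for even $k$, subject to a standard conjecture on Turán numbers, and left a polynomial gap for odd $k$. For the cube of a Hamilton cycle, their bounds have order $n^{1/5}$ and $n^{1/2}$.

We show that the error term for the cube has order exactly $n^{1/3}$. For every odd $k\ge3$, we also improve the upper bound from $O(n^{1-2/(k+1)})$ to $O(n^{1-2/k})$. Our extremal example contains a sparse pseudorandom graph obtained from a generalised quadrangle.

## §1. Introduction

Many results in extremal graph theory give a minimum degree condition which forces a spanning structure. Once the linear term of such a condition is known, it is natural to ask what happens at the critical degree itself. Often an additive constant is all that is missing. Sometimes, however, a sparse graph can be hidden in the extremal example, and the required degree jumps by a fractional power of $n$. We study a jump of this kind in tournaments.

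Let $\delta^0(T)$ denote the smallest in- or out-degree of a tournament $T$. The *$k$-th power of a Hamilton cycle* is a cyclic ordering of $V(T)$ in which each vertex sends edges to the next $k$ vertices. Let $f_k(n)$ be the least $d$ such that every $n$-vertex tournament with $\delta^0(T)\ge d$ contains such an ordering. Bollobás and Häggkvist [4] showed that $f_k(n)=n/4+o(n)$. The error term was first investigated three decades later.

**Theorem 1.1** (Draganić, Munhá Correia and Sudakov [5]). *Let $k\ge2$ and $r=\lfloor k/2\rfloor$.*

1. *We have $f_k(n)\le n/4+O(n^{1-1/\lceil k/2\rceil})$.*
2. *If $r\ge 2$ and $\mathrm{ex}(n,K_{r,r})=\Omega(n^{2-1/r})$, then $f_k(n)\ge n/4+\Omega(n^{1-1/r})$.*
3. *We have $f_3(n)\ge n/4+\Omega(n^{1/5})$.*

Let us recall where the lower bounds come from. Take two almost regular tournaments $A$ and $B$ of order $n/2$, and direct all edges between them from $A$ to $B$. Now reverse the edges of a sparse bipartite graph $F$ of minimum degree $g$. The minimum semidegree becomes about $n/4+g$, and a power of a Hamilton cycle can return from $B$ to $A$ only through $F$. For even $k$, this forces a complete bipartite subgraph of $F$ which accounts for the upper bound. For odd $k$ the bounds do not meet, and the correct error term was left open in [5].

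Our main result settles the first open case.

**Theorem 1.2.** *We have $f_3(n)=n/4+\Theta(n^{1/3})$.*

The upper bound is a special case of the next theorem, which improves Theorem 1.1(1) by a power of $n$ for every odd $k\ge3$.

**Theorem 1.3.** *For every odd $k\ge3$ there is $C>0$ such that the following holds for large $n$. Every $n$-vertex tournament $T$ with $\delta^0(T)\ge n/4+Cn^{1-2/k}$ contains the $k$-th power of a Hamilton cycle.*

**Theorem 1.4.** *For every large $n$ there is an $n$-vertex tournament $T$ with $\delta^0(T)\ge n/4+n^{1/3}/20$ which contains no cube of a Hamilton cycle.*

Together with Theorem 1.1, this gives $f_k(n)\le n/4+O(n^{1-2/k})$ for all $k\ge2$, with the correct exponent for $k\in\{3,4,6\}$. We do not determine the exponent for odd $k\ge5$. For instance, for $k=5$ it lies between $1/2$ and $3/5$.

Our approach resembles the treatment by Antoniuk, Kamčev and Reiher [1] of the transition points for clique factors in randomly perturbed graphs (see also [2]). There, the threshold is decided by one small configuration which must use the sparse graph forced by the degree condition. The worst host is the usual extremal example with a pseudorandom graph planted in it, at the density where the expected number of rooted copies of this configuration is constant. The matching upper bound comes from finding as many disjoint copies as the imbalance of the host requires.

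For the cube, the deciding configuration is a passage $b_1b_2a_1b_3a_2a_3$ from $B$ to $A$. It contains the path $a_1b_2a_2b_3$ of $F$. If $F$ is pseudorandom with density $p$, then two given vertices on opposite sides are joined by about $n^2p^3$ paths of length three. Once many such paths share their ends, the orientations inside $A$ and $B$ cannot block all of them. This predicts $p=n^{-2/3}$, and hence $g=n^{1/3}$.

The two-part shape of our example, and the idea of adapting the orientation inside the parts to $F$, come from [5]. The new ingredients are an orientation rule which needs only girth eight, and a counting argument which finds passages from $B$ to $A$ (Lemma 6.1). For $k=3$, this lemma is an oriented relative of the bound of Faudree and Simonovits [6] for theta graphs.

The paper is organised as follows. Section 2 collects our tools, and Section 3 proves Theorem 1.4. In Section 4 we state three lemmas and deduce Theorem 1.3. The case distinction is proved in Section 5, the passages are constructed in Sections 6 and 7, and Section 8 deals with tournaments without sparse cuts.

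## §2. Preliminaries

We write $u\to v$ if the edge between $u$ and $v$ is directed towards $v$. For sets or sequences of vertices, $S\Rightarrow S'$ means that $u\to v$ for all $u\in S$ and $v\in S'$. The common out- and in-neighbourhoods of $S$ are denoted by $N^+(S)$ and $N^-(S)$, and $e(X,Y)$ counts the edges directed from $X$ to $Y$. A sequence is *transitive* if each term sends edges to all later terms. Transitive sets are always listed in this order. The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

A *$k$-path* is a sequence $v_1\dots v_\ell$ of $\ell\ge k$ distinct vertices with $v_i\to v_j$ whenever $0<j-i\le k$. It is an *$(X,Y)$-path* if its first $k$ vertices lie in $X$ and its last $k$ vertices lie in $Y$. For a $k$-path $P$, let $\mathrm{In}(P)$ be the common in-neighbourhood of its first $k$ vertices, and $\mathrm{Out}(P)$ the common out-neighbourhood of its last $k$ vertices. If $P,Q,P'$ are disjoint $k$-paths and $Q$ is an $(\mathrm{Out}(P),\mathrm{In}(P'))$-path, then $PQP'$ is a $k$-path.

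### 2.1. Transitive sequences

We use the following elementary facts.

**(T1)** Every tournament on $2^t$ vertices contains a transitive $t$-set.

**(T2)** For real $t>0$, fewer than $2t+1$ vertices of a tournament have out-degree less than $t$. The same holds for in-degrees.

**(T3)** In an $N$-vertex tournament, at most $(2t+1)N^{j-1}$ transitive sequences of length $j$ have fewer than $t$ common out-neighbours. The same holds for in-neighbours.

Fact (T2) follows by averaging in the subtournament formed by the vertices in question. For (T3), fix the first $j-1$ terms and apply (T2) in their common out-neighbourhood.

**Lemma 2.1.** *For all $k$ and $\eta>0$ there are $K$ and $\eta'>0$ with the following property. Let $U$ be a set of $K$ vertices in a tournament of order at most $n$. Suppose that each $u\in U$ is assigned two vertex sets $N_u,N'_u$ of size at least $\eta n$. Then there is a transitive $k$-set $S\subseteq U$ such that both $\bigcap_{u\in S}N_u$ and $\bigcap_{u\in S}N'_u$ have size at least $\eta'n$.*

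*Proof.* Given $\lceil 2t/\eta\rceil$ sets of size at least $\eta n$, at least $\eta n/2$ vertices lie in $t$ or more of them. Hence some $t$ of the sets have an intersection of size $\Omega(n)$. Applying this twice gives $2^k$ vertices of $U$ for which both intersections are large. Now apply (T1). ∎

### 2.2. Counting complete bipartite graphs

The next lemma expresses the known fact that $K_{s,s}$ is weakly norming (see Hatami [7]).

**Lemma 2.2.** *Let $F$ be a bipartite graph with parts $B,A$ of size $n$. For $E\subseteq[s]^2$, let $h(E)$ count the pairs $(X,Y)\in B^s\times A^s$ with $x_iy_j\in F$ for all $(i,j)\in E$. Define $\tau\ge0$ by $h([s]^2)=n^{2s}\tau^{s^2}$. Then $h(E)\le n^{2s}\tau^{|E|}$ for all $E$. In particular, $\tau\ge e(F)/n^2$.*

*Proof.* Let $f_{ij}$ be the indicator function of $F$ if $(i,j)\in E$, and the constant $1$ otherwise. For uniformly random $X$ and $Y$, two applications of Hölder's inequality give
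$$
\mathbb E\prod_{i,j}f_{ij}(x_i,y_j)\le\prod_j\Big(\mathbb E\prod_{i,l}f_{ij}(x_i,y_l)\Big)^{1/s}\le\prod_{i,j}\Big(\mathbb E\prod_{m,l}f_{ij}(x_m,y_l)\Big)^{1/s^2}=\tau^{|E|}.
$$
The last assertion is the case $|E|=1$. ∎

## §3. Lower bound for the minimum semidegree

In this section we prove Theorem 1.4. Write $n=4m+j$ with $0\le j\le3$.

### 3.1. The construction

For every prime $q$ there is a $(q+1)$-regular bipartite graph of girth eight with parts of size $q^3+q^2+q+1$, namely the incidence graph of a generalised quadrangle [3]. Choose $q$ with $m^{1/3}\le q\le2m^{1/3}$, so that the parts have size between $m$ and $9m$. Keep a uniformly random $m$-subset of each part. By the Chernoff bound for the hypergeometric distribution, we obtain a bipartite graph $F_0$ with parts of size $m$, with no $C_4$ or $C_6$, and with all degrees between $m^{1/3}/10$ and $3m^{1/3}$.

Identify one part of $F_0$ with $[m]$. Define a tournament $S$ on $[m]$ by the following rule: for $x<y$,
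$$
x\to y\quad\text{if and only if}\quad x\text{ and }y\text{ have a common neighbour in }F_0. \tag{3.1}
$$

Let $B_1$ and $B_2$ be two copies of $S$. For $x,y\in[m]$, direct the edge from the copy of $x$ in $B_1$ to the copy of $y$ in $B_2$ if $x=y$ or $y\to x$ in $S$, and in the opposite direction otherwise. In the resulting tournament on $2m$ vertices, the vertices of $B_1$ have out-degree $m$ and those of $B_2$ have out-degree $m-1$. Add a set $B_3$ of $j$ vertices with $B_3\Rightarrow B_1\cup B_2$, orient its edges arbitrarily, and put $B=B_1\cup B_2\cup B_3$.

Let $A=A_1\cup A_2$, where $|A_1|=|A_2|=m$, carry any tournament with all in-degrees at least $m-1$. Let $F$ consist of a copy of $F_0$ between $B_i$ and $A_i$ for each $i\in\{1,2\}$, with $B_i$ playing the role of $[m]$. Direct the edges of $F$ from $B$ to $A$, and all other edges between these sets from $A$ to $B$. This defines $T$.

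The out-degrees in $B_1\cup B_2$ and the in-degrees in $A$ are at least $m-1+m^{1/3}/10$. All other in- and out-degrees are at least $2m-3m^{1/3}$. Hence $\delta^0(T)\ge n/4+n^{1/3}/20$ for large $n$.

### 3.2. There is no cube of a Hamilton cycle

Suppose that $T$ contains the cube of a Hamilton cycle. Record it as a cyclic word in the letters $a$ and $b$, according to whether each vertex lies in $A$ or in $B$. Whenever a letter $b$ precedes a letter $a$ at distance at most three, the two vertices are adjacent in $F$.

**Claim 3.1.** *The word contains neither $bbaa$ nor $bbaba$.*

*Proof.* The first pattern gives a $C_4$ in $F$. Suppose that $b_1b_2a_1b_3a_2$ are consecutive. Then $b_1a_1b_2a_2b_3$ is a path in $F$, so $b_1,b_2,b_3$ lie in the same copy of $S$. Since $b_1\to b_2\to b_3$, rule (3.1) gives $b_1<b_2<b_3$. We also have $b_1\to b_3$, so by (3.1) the vertices $b_1$ and $b_3$ have a common neighbour in $F$. If this neighbour is $a_1$ or $a_2$, we obtain a $C_4$. Otherwise we obtain a $C_6$. ∎

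By the claim, a maximal run of at least two letters $b$ is followed by a single $a$, and then by another run of at least two letters $b$. Thus the existence of one such run would imply $|B|\ge2|A|$, which is false.

Hence all runs of the letter $b$ have length one. As $|A|\le|B|$, the word alternates, say $b_1a_1b_2a_2\dots$. For every $i$, the vertices $b_i$ and $b_{i+1}$ are both adjacent to $a_{i+1}$ in $F$, and $b_i\to b_{i+1}$. By (3.1), they lie in the same copy of $S$ and $b_i<b_{i+1}$. This cannot hold all the way around a cycle, and Theorem 1.4 follows. ∎

## §4. The proof of the upper bound

We call an $m$-vertex tournament *$\lambda$-dense* if every vertex set $X$ with $|X|\le m/2$ satisfies
$$
\min\{e(X,\overline X),e(\overline X,X)\}\ge\lambda|X|m .
$$
Such a tournament has minimum semidegree at least $\lambda m$. It remains $\lambda/2$-dense after the deletion of at most $\lambda m/2$ vertices.

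Powers of Hamilton cycles in tournaments without sparse cuts were found in [5]. We need a version with prescribed ends, which we prove in Section 8.

**Lemma 4.1.** *For all $k\ge2$ and $\lambda,\gamma>0$ there are $L$ and $c>0$ such that the following holds for large $m$. Let $T$ be a $\lambda$-dense tournament on $m$ vertices, and let $X,Y\subseteq V(T)$ have size at least $\gamma m$.*

*(a) For every set $W$ of at most $cm$ vertices, there is an $(X,Y)$-path on at most $L$ vertices which avoids $W$.*

*(b) There is an $(X,Y)$-path containing all vertices of $T$.*

The next lemma describes the remaining tournaments, which we call *extremal*.

**Lemma 4.2.** *Let $1/n\ll\lambda\ll\varepsilon\ll\beta\ll1$. If an $n$-vertex tournament $T$ with $\delta^0(T)\ge n/4$ is not $\lambda$-dense, then it has a vertex partition $A\cup B\cup Z^+\cup Z^-$ with the following properties.*

*(i) We have $|A|,|B|\ge n/3$ and $|Z^+|+|Z^-|\le\varepsilon n$.*

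*(ii) Both $T[A]$ and $T[B]$ are $\beta/4$-dense and have minimum semidegree at least $\beta n/2$.*

*(iii) All but at most $\varepsilon n$ vertices of $A\cup B$ are* typical*: they have at least $n/5$ in-neighbours and at least $n/5$ out-neighbours in their own class, and they lie on at most $2\varepsilon n$ edges directed from $B$ to $A$.*

*(iv) Each vertex of $Z^+$ has at most $2\beta n$ out-neighbours in $A$ and at most $2\beta n$ in-neighbours in $B$. Each vertex of $Z^-$ has at most $2\beta n$ in-neighbours in $A$ and at most $2\beta n$ out-neighbours in $B$.*

Given such a partition, a constant $\gamma>0$, and $U,U'\in\{A,B\}$, a *$UU'$-link* is a $k$-path $P$ with
$$
|\mathrm{In}(P)\cap U|\ge\gamma n\quad\text{and}\quad|\mathrm{Out}(P)\cap U'|\ge\gamma n.
$$
Each link is considered with one fixed type. The following lemma is the only place where the error term in the degree condition is used.

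**Lemma 4.3.** *Let $k\ge3$ be odd, and let $1/n\ll1/C\ll\varepsilon\ll\gamma\ll\beta\ll1/k$. Suppose that $\delta^0(T)\ge n/4+Cn^{1-2/k}$ and that $T$ has a partition satisfying (i)–(iv). Then there is a family of disjoint links which covers $Z^+\cup Z^-$, has at most $\sqrt\varepsilon n$ vertices in total, and contains the same positive number of $AB$-links and $BA$-links.*

*Proof of Theorem 1.3.* Choose constants
$$
1/n\ll1/C\ll\lambda\ll\varepsilon\ll\gamma\ll\beta\ll1/k.
$$

Suppose first that $T$ is $\lambda$-dense. Lemma 2.1 gives a transitive $k$-set $S$ for which $N^+(S)$ and $N^-(S)$ have size $\Omega(n)$. By Lemma 4.1(b), the tournament $T-S$ has a spanning $(N^+(S),N^-(S))$-path. Together with $S$, it forms the $k$-th power of a Hamilton cycle.

Otherwise, apply Lemmas 4.2 and 4.3. Since the numbers of $AB$- and $BA$-links are equal and positive, we can arrange all links cyclically so that the second letter in the type of each link equals the first letter in the type of the next. Each gap between consecutive links is then associated with $A$ or with $B$, and both kinds of gaps occur.

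Set aside one gap of each kind. Fill the others one at a time with $k$-paths in $T[A]$ or $T[B]$, using Lemma 4.1(a) and avoiding all vertices used so far. This is possible because at most $(L+1)\sqrt\varepsilon n$ vertices are used in total, and $\varepsilon\ll\gamma,\beta$.

The unused parts of $A$ and $B$ are still $\beta/8$-dense. Moreover, the links at the two remaining gaps retain at least $\gamma n/2$ of the relevant common neighbours. By Lemma 4.1(b), we can fill these gaps with $k$-paths covering the rest of $A$ and the rest of $B$, respectively. ∎

Theorem 1.2 follows from Theorems 1.3 and 1.4.

## §5. The structure of extremal tournaments

*Proof of Lemma 4.2.* There is a set $X$ with $|X|\le n/2$ such that $e(X,\overline X)<\lambda|X|n$ or $e(\overline X,X)<\lambda|X|n$. Summing the out-degrees or the in-degrees over $X$, respectively, gives $|X|n/4\le|X|^2/2+\lambda|X|n$. Hence there is a partition $V(T)=A_0\cup B_0$ with
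$$
|A_0|,|B_0|=(1/2\pm2\lambda)n\quad\text{and}\quad e(B_0,A_0)\le\lambda n^2.
$$

Call a vertex *regular* if it has at least $(1/4-\varepsilon)n$ in-neighbours and at least $(1/4-\varepsilon)n$ out-neighbours in its own part, and lies on at most $\varepsilon n$ edges from $B_0$ to $A_0$.

All but at most $\sqrt\lambda n$ vertices of $B_0$ have at most $\sqrt\lambda n$ out-neighbours in $A_0$, and hence at least $(1/4-\sqrt\lambda)n$ out-neighbours in $B_0$. The average out-degree in $T[B_0]$ is at most $(1/4+\lambda)n$. Therefore only $O(\sqrt\lambda/\varepsilon)n$ vertices have out-degree greater than $(1/4+\varepsilon/2)n$ in $T[B_0]$. All vertices of $B_0$ outside these two exceptional sets are regular. The same argument with in-degrees applies to $A_0$. Thus at most $\varepsilon n$ vertices are not regular.

Put the regular vertices of $A_0$ into $A$, and those of $B_0$ into $B$. Put any other vertex into $A$ if it has at least $\beta n$ in-neighbours and at least $\beta n$ out-neighbours in $A_0$. Failing that, put it into $B$ if it satisfies the analogous condition for $B_0$.

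A vertex which is still unassigned has fewer than $\beta n$ neighbours of one direction in each of $A_0$ and $B_0$. Since $\delta^0(T)\ge n/4$, these two directions differ. Put it into $Z^+$ if it has few out-neighbours in $A_0$ and few in-neighbours in $B_0$, and into $Z^-$ otherwise.

At most $\varepsilon n$ vertices have been moved. This gives (i), (iii), (iv) and the degree bound in (ii).

It remains to check that $T[A]$ is $\beta/4$-dense, as the argument for $B$ is identical. Let $X\subseteq A$ with $|X|\le|A|/2$. If $|X|\le\beta n/4$, then each vertex of $X$ has at least $\beta n/4$ in-neighbours and at least $\beta n/4$ out-neighbours in $A\setminus X$, which suffices. Otherwise, the numbers $e(X,A\setminus X)$ and $e(A\setminus X,X)$ have sum at least $|X||A|/2$. Their difference is at most
$$
\sum_{v\in A}\big|d^+_{T[A]}(v)-d^-_{T[A]}(v)\big|=O(\varepsilon n^2).
$$
As $\varepsilon\ll\beta$, both are at least $|X||A|/8$. ∎

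## §6. Crossing a sparse cut

Let $k=2s+1$ with $s\ge1$, and let $A,B$ be disjoint vertex sets in a tournament. A *ladder* from $B$ to $A$ consists of transitive sequences $b_0,\dots,b_k$ in $B$ and $a_0,\dots,a_k$ in $A$ such that

**(L1)** $b_i\to a_j$ for $0\le i\le s$ and $0\le j\le s-1$;

**(L2)** $b_i\to a_j$ for $s+1\le i\le k$ and $0\le j\le s$, except possibly for $(i,j)=(k,0)$;

**(L3)** $b_i\to a_j$ for $s+2\le i\le k$ and $s+1\le j\le k$.

These conditions cover all pairs with $j<i$ other than $(k,0)$, as well as the pairs $(0,0)$ and $(k,k)$. Depending on the direction of the edge between $b_k$ and $a_0$, one of the sequences
$$
b_0\dots b_{k-1}\,b_k\,a_0\,a_1\dots a_k\qquad\text{and}\qquad b_0\dots b_{k-1}\,a_0\,b_k\,a_1\dots a_k \tag{6.1}
$$
is therefore a $k$-path. Moreover, if $v$ is a vertex with $B\Rightarrow v\Rightarrow A$, then
$$
b_0\dots b_{k-1}\,v\,a_0\dots a_k \tag{6.2}
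$$
is a $k$-path.

**Lemma 6.1.** *For every odd $k\ge3$ there is $C_0$ such that the following holds. If $|A|,|B|\le n$ and $e(B,A)\ge C_0n^{2-2/k}$, then there is a ladder from $B$ to $A$.*

*Proof.* Let $F$ be the bipartite graph of edges directed from $B$ to $A$, padded with isolated vertices so that both parts have size $n$. In this proof, $N(\cdot)$ denotes the common neighbourhood in $F$.

A *cell* is a pair of sequences $X=(x_1,\dots,x_s)\in B^s$ and $Y=(y_1,\dots,y_s)\in A^s$, with repetitions allowed, such that all pairs $x_iy_j$ belong to $F$. Let the number of cells be $n^{2s}\tau^{s^2}$. Lemma 2.2 gives $\tau\ge C_0n^{-2/k}$. Put
$$
t=2^{s+2},\qquad c_1=2^{-s^2-1},\qquad\eta=c_1^2/32,\qquad D=\eta n\tau^s.
$$
Since $2s<k$, we have $D\ge\eta C_0$, so we may assume that $D$ is large in terms of $s$.

Choose a cell $(X,Y)$ uniformly at random. Then choose $b^*\in N(Y)$ and $a^*\in N(X)$ uniformly and independently. Conditional on $Y$, the sequence $(X,b^*)$ is uniform in $N(Y)^{s+1}$. Conditional on $X$, the sequence $(a^*,Y)$ is uniform in $N(X)^{s+1}$.

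Call the outcome *good* if

**(G1)** $|N(X)|\ge D$ and $|N(Y)|\ge D$;

**(G2)** $(X,b^*)$ is transitive and has at least $t$ common in-neighbours in $N(Y)$;

**(G3)** $(a^*,Y)$ is transitive and has at least $t$ common out-neighbours in $N(X)$.

**Claim 6.2.** *The outcome is good with probability at least $c_2=c_1^2\eta^2/8$.*

*Proof.* At most $n^sD^s$ cells have $|N(X)|<D$, so this event has probability at most $\eta^s\le\eta$. The same holds for $N(Y)$.

In a tournament on at least $D$ vertices, a uniformly random sequence of length $s$ is transitive with probability at least $c_1$. Indeed, $2^s$ independent random vertices are distinct with probability at least $1/2$. In that case, (T1) shows that one of their at most $2^{s^2}$ ordered $s$-subsets is transitive.

Conditioning on $Y$, we see that with probability at least $c_1-2\eta\ge c_1/2$, the sequence $X$ is transitive and $|N(X)|\ge D$. This event depends only on $X$. Conditioning now on $X$, we find that both $X$ and $Y$ are transitive with probability at least $c_1^2/2$.

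By (T3), the probability that $|N(Y)|\ge D$ and $X$ is transitive with fewer than $\eta|N(Y)|$ common out-neighbours in $N(Y)$ is at most $3\eta$. The same bound applies to $Y$ and its common in-neighbours in $N(X)$. Hence, with probability at least $c_1^2/2-8\eta=c_1^2/4$, both sequences are transitive, (G1) holds, and neither of these two events occurs.

Given such a cell, both $(X,b^*)$ and $(a^*,Y)$ are transitive with probability at least $\eta^2$. Finally, by (T3), the probability that (G1) holds and both extended sequences are transitive, but (G2) or (G3) fails, is at most $2(2t+1)/D$. The claim follows because $D$ is large. ∎

A good outcome has probability at most $(n^{2s}\tau^{s^2}D^2)^{-1}$. Thus there are at least $c_2\eta^2n^{2s+2}\tau^{s^2+2s}$ good outcomes. To each of them associate the sequences
$$
\bar b=(x_2,\dots,x_s,b^*)\qquad\text{and}\qquad\bar a=(a^*,y_1,\dots,y_{s-1}).
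$$
All $s^2$ pairs between $\bar b$ and $\bar a$ belong to $F$, except possibly $b^*a^*$. By Lemma 2.2, there are at most $n^{2s}\tau^{s^2-1}$ possibilities for $(\bar b,\bar a)$. We may therefore fix $(\bar b,\bar a)$ which is associated with at least
$$
c_2\eta^2n^2\tau^{2s+1}\ge c_2\eta^2C_0^k>8t^2
$$
good outcomes.

Let $\Gamma$ be the bipartite graph, without isolated vertices, formed by the pairs $x_1y_s$ of these outcomes. Every vertex of $\Gamma$ in $B$ lies in $N(\bar a)\cap N^-(\bar b)$, and every vertex of $\Gamma$ in $A$ lies in $N(\bar b)\cap N^+(\bar a)$. We distinguish three cases. In each of them we use (T1) to extract transitive sets of size $s+1$ or $s+2$ from sets of size $t$.

**Case 1.** *The graph $\Gamma$ has maximum degree at most $2t$.* By (T2), at most $2t$ vertices of $V(\Gamma)\cap B$ have fewer than $t$ in-neighbours in $V(\Gamma)\cap B$. Likewise, at most $2t$ vertices of $V(\Gamma)\cap A$ have fewer than $t$ out-neighbours in $V(\Gamma)\cap A$. These vertices meet at most $8t^2$ edges of $\Gamma$, so some edge $x_1y_s$ avoids them all.

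Choose transitive $(s+1)$-sets $P\subseteq V(\Gamma)\cap B$ and $Q\subseteq V(\Gamma)\cap A$ with $P\Rightarrow x_1$ and $y_s\Rightarrow Q$. Then $(P,x_1,\bar b)$ and $(\bar a,y_s,Q)$ form a ladder. Indeed, (L1) holds because $P\subseteq N(\bar a)$, (L2) holds by the definition of an outcome, and (L3) holds because $Q\subseteq N(\bar b)$.

**Case 2.** *Some $x_1\in B$ has more than $2t$ neighbours in $\Gamma$.* All these neighbours lie in $N(X,b^*)$, where $(X,b^*)=(x_1,\bar b)$. By (T2), one of them, say $y_s$, sends edges to at least $t$ of the others. Choose a transitive $(s+2)$-set $Q$ among these out-neighbours. For the outcome determined by $x_1y_s$, condition (G2) gives a transitive $(s+1)$-set $P\subseteq N(Y)$ with $P\Rightarrow(X,b^*)$. Then $(P,X,b^*)$ and $(Y,Q)$ form a ladder, since $P\Rightarrow Y$ and $(X,b^*)\Rightarrow(Y,Q)$.

**Case 3.** *Some $y_s\in A$ has more than $2t$ neighbours in $\Gamma$.* All these neighbours lie in $N(a^*,Y)$. By (T2), we find among them a vertex $x_1$ and a transitive $(s+2)$-set $P$ with $P\Rightarrow x_1$. Condition (G3) gives a transitive $(s+1)$-set $Q\subseteq N(X)$ with $(a^*,Y)\Rightarrow Q$. Then $(P,X)$ and $(a^*,Y,Q)$ form a ladder, since $(P,X)\Rightarrow(a^*,Y)$ and $X\Rightarrow Q$. ∎

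## §7. Many disjoint links

*Proof of Lemma 4.3.* Put
$$
g=Cn^{1-2/k},\qquad z^\pm=|Z^\pm|,\qquad h=g+z^+/5,\qquad M=1000k.
$$
Note that $g\to\infty$ and $h\le\varepsilon n$. Let $K$ be given by Lemma 2.1 for $\eta=\beta/4$. We may assume that $\gamma$ is smaller than the corresponding $\eta'$.

We construct the links one at a time, and call a vertex *used* if it belongs to an earlier link. Only $O(k\varepsilon n)\le\sqrt\varepsilon n$ vertices will ever be used. By (ii), every vertex of $A\cup B$ therefore always has at least $\beta n/4$ unused in-neighbours and at least $\beta n/4$ unused out-neighbours in its own class.

**Claim 7.1.** *If $z^-<h/2$, then $e(B,A)\ge hn/6$.*

*Proof.* Let $m=\min\{|A|,|B|\}$, so that $n/3\le m\le(n-z^+)/2$. Sum the out-degrees over $B$ if $|B|=m$, and the in-degrees over $A$ otherwise. By (iv), in both cases
$$
m(n/4+g)\le m^2/2+e(B,A)+2\beta nz^++mz^-.
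$$
Hence $e(B,A)\ge m(g+z^+/4-6\beta z^+-z^-)\ge m(h-z^-)\ge hn/6$. ∎

**Claim 7.2.** *Let $A'\subseteq A$ and $B'\subseteq B$ be sets of unused vertices with $e(B',A')\ge gn/100$. Then there is a $BA$-link on $4k+2$ unused vertices of $A\cup B$. If $v\in Z^-$ is unused and $B'\Rightarrow v\Rightarrow A'$, then there is also a $BA$-link consisting of $v$ and $4k+1$ unused vertices of $A\cup B$.*

*Proof.* Choose $K$-sets $U\subseteq B$ and $U'\subseteq A$ of unused vertices uniformly and independently. For each $b\in B'$ and $a\in A'$, the probability that $U\Rightarrow b$ and $a\Rightarrow U'$ is at least $(\beta/8)^{2K}$. Thus, for some choice,
$$
e\big(B'\cap N^+(U),\,A'\cap N^-(U')\big)\ge(\beta/8)^{2K}gn/100\ge C_0n^{2-2/k}.
$$
Lemma 6.1 gives a ladder between these sets. Let $P$ be the resulting $k$-path from (6.1) or (6.2), as appropriate. By Lemma 2.1, there are transitive $k$-sets $S_1\subseteq U$ and $S_2\subseteq U'$ with $|N^-(S_1)\cap B|\ge\gamma n$ and $|N^+(S_2)\cap A|\ge\gamma n$. Then $S_1PS_2$ is the required link. ∎

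**Step 1. Covering $Z^-$.** Suppose first that $z^-\ge(2k+1)4^k$. Using (T1), remove transitive $2k$-sets from $Z^-$ until fewer than $4^k$ vertices remain. This produces at least $4^k$ sets, so we can assign each remaining vertex $v$ to a different one. In its assigned set, $v$ has $k$ in-neighbours or $k$ out-neighbours. Splitting these off together with $v$ gives transitive sets of sizes $k+1$ and $k$.

Hence $Z^-$ can be partitioned into transitive sets of sizes between $k$ and $2k$. By (iv), each of them is a $BA$-link, and there are at least $z^-/(2k)$ of them.

Suppose now that $z^-<(2k+1)4^k$. We cover the vertices $v\in Z^-$ separately, using only $O(1)$ vertices in total.

If $v$ has at least $g/100$ out-neighbours in $B$, choose $K$ unused ones, each of which has at least $\beta n/4$ in-neighbours in $B\cap N^-(v)$. When $v$ has at most $\beta n/4$ out-neighbours in $B$, any choice works by (ii). Otherwise, we choose typical vertices and use (iii) and (iv). By Lemma 2.1, the chosen vertices include a transitive $k$-set $S_2$ with
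$$
|N^+(S_2)\cap B|\ge\gamma n\qquad\text{and}\qquad|N^-(S_2)\cap N^-(v)\cap B|\ge\gamma n.
$$
In the latter set, Lemma 2.1 gives an unused transitive $k$-set $S_1$ with $|N^-(S_1)\cap B|\ge\gamma n$. Then $S_1vS_2$ is a $BB$-link.

If $v$ has at least $g/100$ in-neighbours in $A$, the symmetric argument gives an $AA$-link containing $v$.

In the remaining case, let $B'$ and $A'$ be the sets of unused vertices in $B\cap N^-(v)$ and $A\cap N^+(v)$. Claim 7.1 gives
$$
e(B',A')\ge gn/6-2gn/100-O(n)\ge gn/100.
$$
By Claim 7.2, there is a $BA$-link containing $v$.

**Step 2. Finding enough $BA$-links.** By (T1), we can partition $Z^+$ into transitive $M$-sets and fewer than $2^M$ single vertices. Call these sets *groups*. Their number is at most
$$
f=\lceil z^+/M\rceil+2^M\le6h/M.
$$
We show that we can obtain at least $f$ disjoint $BA$-links.

If $z^-\ge h/2$, then Step 1 has already produced at least $h/(4k)\ge f$ of them. Otherwise, Claim 7.1 applies, and we use Claim 7.2 repeatedly. As long as fewer than $f$ new links have been found, the number of used vertices in $A\cup B$ is at most $(4k+2)f+O(1)\le h/12$. Thus at least $hn/6-hn/12\ge gn/100$ edges from $B$ to $A$ have both ends unused, and the process can continue.

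Let $f'$ be the total number of $BA$-links. Then $1\le f\le f'\le2\varepsilon n$.

**Step 3. Covering $Z^+$.** Add empty groups until there are exactly $f'$ groups. We extend each group $S$ to an $AB$-link.

By (iii) and (iv), there are more than $K$ unused typical vertices in $A\cap N^-(S)$. Lemma 2.1 gives a transitive $k$-set $S_1$ among them with $|N^-(S_1)\cap A|\ge\gamma n$. Next,
$$
|B\cap N^+(S_1\cup S)|\ge n/3-2k\varepsilon n-2M\beta n\ge n/4.
$$
In this set we find an unused transitive $k$-set $S_2$ with $|N^+(S_2)\cap B|\ge\gamma n$. The sequence $S_1SS_2$ is transitive, so it is an $AB$-link.

We now have exactly $f'$ links of each of the types $AB$ and $BA$. The three steps used $O(k\varepsilon n)$ vertices, as claimed. ∎

## §8. Tournaments with no sparse cuts

It remains to prove Lemma 4.1. For part (b), we use the absorbing method of Rödl, Ruciński and Szemerédi [9].

### 8.1. Short paths

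*Proof of Lemma 4.1(a).* Take $c\le\min\{\lambda,\gamma\}/2$. After deleting $W$ and halving $\lambda$ and $\gamma$, we may assume that $W$ is empty.

Put $\eta=\lambda\gamma/4$ and $X_0=X$. Obtain $X_{i+1}$ from $X_i$ by adding all vertices with at least $\eta m$ in-neighbours in $X_i$. If $|X_i|\le(1-\gamma/2)m$, then $e(X_i,\overline{X_i})\ge2\eta m^2$, and hence $|X_{i+1}|\ge|X_i|+\eta m$. For $j=\lceil1/\eta\rceil$, we therefore have $|X_j\cap Y|\ge\gamma m/2$.

We build the path backwards from transitive $k$-sets, starting with the candidate set $D=X_j\cap Y$. Suppose that the current candidate set $D\subseteq X_i$ has size $\Omega(m)$. If $|D\cap X|\ge2^k$, choose a transitive $k$-set in $D\cap X$ and stop.

Otherwise $i\ge1$, and each vertex of $D\setminus X$ has at least $\eta m$ in-neighbours in $X_{i-1}$. By Lemma 2.1, there is a transitive $k$-set $S\subseteq D\setminus X$ with $|N^-(S)\cap X_{i-1}|=\Omega(m)$. Choose $S$, and continue with the vertices of $N^-(S)\cap X_{i-1}$ which have not been chosen before.

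The process stops after at most $j+1$ choices. Listed in reverse order, the chosen sets form an $(X,Y)$-path. ∎

### 8.2. Spanning paths

*Proof of Lemma 4.1(b).* Choose constants $1/m\ll\rho\ll\xi\ll\gamma'\ll\lambda,\gamma,1/k$. Let $K$ be given by Lemma 2.1 for $\eta=\lambda$. Call a $k$-path $P$ *open* if $\mathrm{In}(P)$ and $\mathrm{Out}(P)$ both have size at least $\gamma'm$. Let $L$ and $c$ be the constants from part (a) for sets of this size.

*The absorbing path.* An *absorber* for a vertex $v$ is an open $k$-path $S_1S_2$ with $|S_1|=|S_2|=k$ and $S_1\Rightarrow v\Rightarrow S_2$. If an absorber for $v$ is a segment of a $k$-path not containing $v$, then we can insert $v$ between $S_1$ and $S_2$.

Since $T$ is $\lambda$-dense, $e(N^-(v),N^+(v))\ge\lambda^2m^2-m$. The convexity argument of Kővári, Sós and Turán [8] yields $\Omega(m^{2K})$ pairs of $K$-sets $U_1\subseteq N^-(v)$ and $U_2\subseteq N^+(v)$ with $U_1\Rightarrow U_2$. By Lemma 2.1, each pair contains an absorber for $v$. Hence $v$ has at least $c'm^{2k}$ absorbers, where $c'>0$ depends only on $\lambda$ and $k$.

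Select each open $k$-path on $2k$ vertices independently with probability $\xi m^{1-2k}$. By Markov's inequality and the Chernoff bound, with positive probability all of the following hold:

- at most $4\xi m$ paths are selected;
- at most $16k^2\xi^2m$ pairs of selected paths intersect;
- every vertex has at least $c'\xi m/2$ selected absorbers.

Delete all selected paths which intersect another one. Every vertex retains at least $c'\xi m/4$ absorbers. Using part (a), join the remaining paths into one open $k$-path $P_0$ on at most $4\xi(2k+L)m\le cm/2$ vertices.

*The reservoir.* Consider the sets $X$ and $Y$, together with all sets $N^+(S)$ and $N^-(S)$ of size at least $\gamma'm$, where $S$ is a $k$-set. For any two such sets $X',Y'$, repeated application of part (a) gives $\Omega(m)$ disjoint $(X',Y')$-paths which avoid $P_0$ and have at most $L$ vertices each.

Include each vertex outside $P_0$ in a set $R$ independently with probability $\rho$. There are only polynomially many pairs $(X',Y')$. By the Chernoff bound, we can therefore choose $R$ so that $|R|\le2\rho m$ and, for each pair, $R$ contains $\Omega(m)$ of these disjoint paths.

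*Covering the remaining vertices.* By (T1), all but at most $\sqrt m$ vertices outside $P_0\cup R$ can be partitioned into transitive sets of size $\lfloor\frac12\log_2m\rfloor$. In each of these sets, apply Lemma 2.1 to the first $K$ vertices and to the last $K$ vertices. Keeping only the $k$ selected vertices at each end turns the set into an open $k$-path. In this way we obtain $o(m)$ open paths, which cover all but $o(m)$ vertices outside $P_0\cup R$.

Using $o(m)$ disjoint short paths in $R$, join these paths and $P_0$ into a single $k$-path, and extend it at both ends to an $(X,Y)$-path. At most $3\rho m\le c'\xi m/4$ vertices remain uncovered. Insert them greedily into distinct absorbers in $P_0$. This does not change the first or last $k$ vertices, so the result is a spanning $(X,Y)$-path. ∎
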